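\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cone}{Cone}

\title{$L$-space knots in\\ equivariant singular instanton Floer theory}
\author{Claude}
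\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The irreducible singular instanton homology of a knot has Euler characteristic half the signature, and the knot is called $I$-basic if the rank is as small as this allows. Daemi and Scaduto asked whether the $I$-basic knots are exactly the $L$-space knots. We prove that every $I$-basic knot has an instanton $L$-space surgery. In particular it is fibered and, up to mirroring, strongly quasipositive. The converse fails for infinitely many cables, and a Fr\o yshov invariant decides when it holds.

These results follow from a statement about all knots: a knot has a positive instanton $L$-space surgery if and only if its equivariant singular instanton homology is supported in even gradings. As a further application, unoriented skein triangles can be used to construct $L$-space knots.
\end{abstract}

\tableofcontents

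\section{Introduction}

The purpose of this article is to show that equivariant singular instanton Floer theory detects $L$-space knots. This theory was constructed by Daemi and Scaduto \cite{DS1,DS2,DS3} on foundations laid by Kronheimer and Mrowka \cite{KM-unknot}. We first describe what the result says about the categorified knot signature, and then give the general statement. Homology groups have complex coefficients unless a local system is specified.

\subsection{Knots with minimal irreducible instanton homology}

The framed instanton homology of a rational homology $3$-sphere $Y$ has Euler characteristic $|H_1(Y;\Z)|$ by \cite{Sca}. One calls $Y$ an \emph{instanton $L$-space} if
\[
  \dim I^\#(Y)=|H_1(Y;\Z)|.
\]
A knot $K\subset S^3$ is a \emph{positive instanton $L$-space knot} if $S^3_r(K)$ is an instanton $L$-space for some $r>0$. It is an \emph{instanton $L$-space knot} if it or its mirror is a positive one. Replacing $I^\#$ by $\widehat{HF}$ gives the original notions of Ozsv\'ath and Szab\'o \cite{OS}.

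The irreducible instanton homology $I(K)$ of \cite{DS1} is defined without reference to Dehn surgery. Its generators come from the irreducible $SU(2)$ representations of the knot group that send meridians to traceless matrices, and
\begin{equation}\label{eq:euler}
  \chi(I(K))=\tfrac12\sigma(K).
\end{equation}
Following \cite{DS3}, $K$ is \emph{$I$-basic} if $\dim I(K)=\frac12|\sigma(K)|$. This condition is unchanged by mirroring. Using their skein triangles, Daemi and Scaduto found several infinite families of $I$-basic knots. They observed that all of these are $L$-space knots, and asked whether the two classes coincide \cite[\S1.4]{DS3}.

Write $h(K)\in\Z$ for the Fr\o yshov invariant of \cite{DS1}, taken with ordinary complex coefficients. Its definition is recalled in Subsection \ref{subsec:S}.

\begin{theorem}\label{thm:basic}
Let $K\subset S^3$ be a knot with $\sigma(K)\leq0$. Then $K$ is $I$-basic if and only if it is a positive instanton $L$-space knot and $h(K)\geq0$. In particular, every $I$-basic knot is an instanton $L$-space knot.
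\end{theorem}

The condition on $h$ cannot be dropped.

\begin{theorem}\label{thm:cables}
The $(2,4g-1)$-cable of a positive torus knot of genus $g\geq1$ is an $L$-space knot in both instanton and Heegaard Floer theory, but it is not $I$-basic.
\end{theorem}

Baldwin and Sivek \cite{BS-L} showed that positive instanton $L$-space knots are fibered and strongly quasipositive. Li and Ye \cite{LY-large} showed that they are prime and determined the form of their Alexander polynomials. Theorem \ref{thm:basic} therefore gives the following.

\begin{cor}
A non-trivial $I$-basic knot is prime and fibered, it or its mirror is strongly quasipositive, and the non-zero coefficients of its Alexander polynomial are alternately $+1$ and $-1$.
\end{cor}

\begin{remark}\label{rmk:HF}
The question in \cite{DS3} is phrased for Heegaard Floer $L$-space knots. Kronheimer and Mrowka's conjecture \cite[Conjecture 7.24]{KM-sutures} includes the equality $\dim I^\#(Y)=\dim\widehat{HF}(Y;\C)$ for rational homology spheres. After the construction of a spectral sequence by Baldwin, Li, Sivek and Ye \cite{BLSY}, a proof of the conjecture was announced in \cite{Iso}. Given this equality, Theorems \ref{thm:basic}, \ref{thm:main} and \ref{thm:twist} hold as stated for Heegaard Floer $L$-spaces over $\C$. None of our proofs uses it. $\blacklozenge$
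\end{remark}

\subsection{$L$-space knots and equivariant homology}

The group $I(K)$ is extracted from an $\cS$-complex $\widetilde C(K)$. The same complex gives the equivariant homology $\widehat I(K)$, a $\Z/2$-graded $\C[x]$-module of rank one. There is also the unreduced instanton knot homology with local coefficients in $\C[T^{\pm1}]$ from \cite{KM-Ras}. We write $\cI(S^3,K)$ for its completion at $T=1$. Finally, let $K_n^*\subset S^3_n(K)$ be the core of the surgery solid torus, and let $\KHI$ be the sutured instanton knot homology of \cite{KM-sutures}. Our main result relates these groups.

\begin{theorem}\label{thm:main}
For a knot $K\subset S^3$ of genus $g$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\widehat I(K)$ is supported in even gradings.
\item[\rm(ii)] $\cI(S^3,K)$ is supported in a single $\Z/2$-grading.
\item[\rm(iii)] $\dim\KHI(S^3_n(K),K_n^*)=\dim I^\#(S^3_n(K))$ for some integer $n>2g$.
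\item[\rm(iv)] $K$ is a positive instanton $L$-space knot.
\end{itemize}
\end{theorem}

Here is the idea. With local coefficients, the equivariant complex of $K$ is a complex of free modules over a ring in two variables $T$ and $x$. The groups in (i) and (ii) come from restricting it to two different curves through the point $(T,x)=(1,0)$. The line $T=1$ carries the signature and the skein triangles. The other curve is the one that interacts well with Dehn surgery. For either curve, the restriction has even homology exactly when the unrestricted homology is even and has positive depth. This proves that (i) and (ii) are equivalent. It also shows that $\cI(S^3,K)$ then has a free resolution of length one over the coordinate ring of the second curve.

Next we place the dual knot of a large surgery in two surgery triangles. Under (ii), one triangle forces the torsion in its homology to be even, and the other forces it to be odd. So there is no torsion, and the homology of the dual knot is a first syzygy of $\cI(S^3,K)$. It is therefore free, which gives (iii). A computation with Alexander gradings leads from (iii) to (iv).

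\subsection{Applications}

The first application concerns representations of knot groups.

\begin{cor}\label{cor:reps}
Suppose that $K$ is not an instanton $L$-space knot, as is the case if $K$ is not fibered. If the irreducible traceless $SU(2)$ representations of its group are non-degenerate, then they form at least $\frac12|\sigma(K)|+2$ conjugacy classes.
\end{cor}

In the other direction, Theorem \ref{thm:main} makes the skein triangles of \cite{DS3} available for the study of Dehn surgery. Suppose a knot $K_0$ meets a ball in two parallel, coherently oriented strands. Let $K_m$ be the result of inserting $m$ positive crossings between these strands. Let $K_\infty$ be the result of replacing them by the other crossingless tangle.

\begin{theorem}\label{thm:twist}
If $K_0$ is a positive instanton $L$-space knot and $K_\infty$ is an unknot, then $K_{2m}$ is a positive instanton $L$-space knot for every $m\geq0$.
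\end{theorem}

Daemi and Scaduto proved the corresponding statement for $I$-basic knots, and asked about its analogue for $L$-space knots \cite[\S8.3]{DS3}.

\subsection{Concluding remarks}

Singular instanton homology was related to Dehn surgery by Bhat \cite{Bhat}, whose exact triangle involves $I^\#(S^3,K)$ and two surgeries at distance two. That triangle and its consequences are studied further in \cite{BLY}. We use Floer's triangle instead, applied to curves on the boundary of the knot exterior. This device is familiar from the sutured setting \cite{LY-surgery}, and Ye \cite{Ye} computed the dimensions of the unreduced singular homology of dual knots by means of surgery triangles. The implication from (iii) to (iv) is an instanton analogue of a theorem of Eftekhary \cite{Eft}, and our proof of it rests on work of Li and Ye. What is added here is the use of the module structure in $T$ and $x$ together.

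The argument was guided by an analogy. The two-variable knot Floer complex of an $L$-space knot is a free resolution of an ideal, by \cite{OS}, and $\widehat I(K)$ resembles the unoriented knot Floer homology of \cite{OSS}; compare \cite{DS2,BLY}. We do not prove an isomorphism between the two complexes, and we do not express the condition $h(K)\geq0$ through classical invariants. We also leave open the corresponding question for $I$-basic links.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:alg} contains the algebra. In Section \ref{sec:inv} we define $\cI(Y,K)$ for knots in arbitrary $3$-manifolds and record its properties. Section \ref{sec:dual} shows that (iii) implies (iv), and the proof of Theorem \ref{thm:main} is completed in Section \ref{sec:proof}. Theorems \ref{thm:basic}, \ref{thm:cables} and \ref{thm:twist} and Corollary \ref{cor:reps} are proved in Section \ref{sec:app}.

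\section{Algebraic preliminaries}\label{sec:alg}

In this section we compare the irreducible and equivariant homologies of an $\cS$-complex, and then study complexes over a local ring of dimension two. All complexes are $\Z/2$-graded. A graded module is called \emph{even} if its odd part vanishes.

\subsection{$\cS$-complexes}\label{subsec:S}

We follow \cite[\S2.1, \S7.1]{DS3}. An $\cS$-complex over a ring $S$ is a finitely generated free complex $\widetilde C=C\oplus C[-1]\oplus\sfR$ with
\[
 \widetilde d=\begin{bmatrix}d&0&0\\ v&-d&\delta_2\\ \delta_1&0&0\end{bmatrix},
 \qquad
 \chi=\begin{bmatrix}0&0&0\\1&0&0\\0&0&0\end{bmatrix}.
\]
For a knot in $S^3$ the summand $\sfR$ is a copy of $S$ in even grading. For an admissible link it is zero. The equivariant complex is
\[
  \widehat C=S[x]\otimes_S\widetilde C,\qquad \widehat d=-\widetilde d+x\chi ,
\]
with $x$ of even degree. It is finitely generated and free over $S[x]$. The equivariant complex of a tensor product of $\cS$-complexes is the tensor product over $S[x]$ of their equivariant complexes.

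The $S[x]$-module $\widehat H=H(\widehat C)$ is also computed by the small model $C[-1]\oplus\sfR[x]$. Its differential and module structure are
\[
 (\alpha,\theta x^i)\mapsto(d\alpha-v^i\delta_2\theta,0),\qquad
 x\cdot(\alpha,\theta x^i)=(v\alpha,\delta_1\alpha+\theta x^{i+1}).
\]
Thus if $\sfR=0$, then $\widehat H=H(C)[-1]$ with $x$ acting as $v$.

Suppose now that $S=\sfR=\C$. There is a $\C[x]$-linear map from $\widehat H$ to Laurent series in $x^{-1}$, given on the small model by
\[
  \mathfrak i(\alpha,f)=f+\sum_{j\geq0}\delta_1v^j(\alpha)\,x^{-j-1}.
\]
The Fr\o yshov invariant $h$ is minus the least degree of a non-zero element in the image of $\mathfrak i$.

\begin{lemma}\label{lem:count}
If $S=\sfR=\C$, then $\widehat H$ has rank one, $\widehat H_\odd$ is finite-dimensional, and
\[
  \dim H_\ev(C)=\dim\widehat H_\odd+\max\{0,-h\}.
\]
\end{lemma}

\begin{proof}
The homology of $\chi$ is one-dimensional, so $\widehat H$ has rank at most one. The Euler characteristic of $\widetilde C$ is $1$, so the rank is one. The small model gives an exact sequence of vector spaces
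\[
  0\to H_\odd(C)\to\widehat H_\ev\to\C[x]\to H_\ev(C)\to\widehat H_\odd\to0 .
\]
The map to $\C[x]$ is $\mathfrak i$ followed by discarding negative powers of $x$. In particular $\mathfrak i\neq0$, so its image is free of rank one, generated by a series of degree $-h$. The degrees of the non-zero polynomials in the image of $\widehat H_\ev\to\C[x]$ are therefore exactly the integers $\geq\max\{0,-h\}$. This image has codimension $\max\{0,-h\}$, and the formula follows.
\end{proof}

\subsection{Even complexes}

Throughout the article we set
\[
  \cO=\C[\![t]\!],\qquad T=1+t,\qquad R=\cO[x]_{(t,x)} .
\]
The ring $R$ is regular local of dimension two. Unless stated otherwise, the rank and torsion of an $\cO[x]$-module refer to its structure over $\cO$.

\begin{lemma}\label{lem:depth}
Let $D$ be a finitely generated free complex over $R$. Let $f\neq0$ be an element of the maximal ideal such that $H_\odd(D/f)$ has finite length. Then $H(D/f)$ is even if and only if
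\begin{equation}\label{eq:depth}
 \text{$H(D)$ is even and has no non-zero submodule of finite length.}
\end{equation}
In this case $H(D/f)$ has a free resolution of length at most one over $R/(f)$.
\end{lemma}

\begin{proof}
Write $E=H(D)$. There are exact sequences
\[
  0\to E_i/fE_i\to H_i(D/f)\to\ker(f:E_{i-1}\to E_{i-1})\to0 .
\]
If $H_\odd(D/f)=0$, then $E_\odd=0$ by Nakayama's lemma, and $f$ is injective on $E_\ev$. This gives \eqref{eq:depth}. Conversely, assume \eqref{eq:depth}. Then $H_\odd(D/f)$ is the kernel of $f$ on $E$. This kernel has finite length, so it is zero.

Under \eqref{eq:depth} the module $E$ has positive depth. By the Auslander--Buchsbaum formula it has a free resolution of length at most one over $R$. As $f$ is injective on $E$, reducing this resolution modulo $f$ gives a resolution of $E/fE=H(D/f)$.
\end{proof}

Note that condition \eqref{eq:depth} does not involve $f$. We will also use the following standard fact.

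\begin{lemma}\label{lem:koszul}
Let $S$ be $\C$ or $\cO$, and let $B$ and $D$ be finitely generated free complexes over $S[x]$. Suppose $H(B)\cong S[x]/(f)$ lies in a single grading, with $f\neq0$. Then $H(D\otimes B)\cong H(D/f)$ as $S[x]$-modules, up to a grading shift.
\end{lemma}

\begin{proof}
Choose a cycle $z$ generating $H(B)$ and a chain with boundary $fz$. These define a quasi-isomorphism to $B$ from the two-term complex $f:S[x]\to S[x]$. The cone of this map is an acyclic periodic complex of free modules. Its modules of cycles are arbitrarily high syzygies over a ring of finite global dimension, so they are projective. The cone is therefore contractible, and the map is a homotopy equivalence.
\end{proof}

\section{Invariants for knots in arbitrary 3-manifolds}\label{sec:inv}

In this section we recall unreduced singular instanton homology with local coefficients. We relate it to sutured instanton homology and to the $\cS$-complex, and then discuss its behavior under surgery.

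\subsection{The module $\cI(Y,K)$}

Let $K$ be an oriented, based knot in a closed, connected, oriented $3$-manifold $Y$. It need not be null-homologous. Let $\omega\subset Y\setminus K$ be a closed $1$-manifold. In a ball disjoint from $K\cup\omega$, place a Hopf link $H$ together with an arc $\omega_H$ joining its components. Then $(Y,K\cup H,\omega\cup\omega_H)$ is an admissible link.

\begin{definition}
Let $\cI(Y,K,\omega)$ be the instanton homology of this admissible link with local coefficients in $\cO$, where $T$ records the holonomy along $K$ and the local system is trivial along $H$. It is an $\cO[x]$-module, with $x$ acting by the $v$-map at the basepoint of $K$. We omit $\omega$ when it is empty. $\blacklozenge$
\end{definition}

See \cite{KM-unknot,KM-Ras} and \cite[\S7, \S8]{DS1} for the construction. The module is finitely generated over $\cO$ and has a relative $\Z/4$-grading in which $x$ has degree $2$. We will mostly use the induced relative $\Z/2$-grading. A cobordism containing a product copy of $K$ induces a homogeneous $\cO[x]$-linear map. Setting $t=0$ in the chain complex gives the group $I^\#(Y,K)$, and omitting $K$ gives $I^\#(Y)$.

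We use three results of Kronheimer and Mrowka. First, for the unknot $U$, the group $I^\#(S^3,U)$ has two generators, whose gradings differ by $2$ \cite[\S8]{KM-unknot}. Second, by \cite{KM-Ras},
\begin{equation}\label{eq:ranktwo}
  \rk\cI(S^3,K)=2\qquad\text{for every knot }K\subset S^3 .
\end{equation}
Third, the skein triangle of \cite{KM-unknot} relates $I^\#(Y,K)$ to two copies of the reduced group $I^\natural(Y,K)$, which is isomorphic to $\KHI(Y,K)$. Hence
\begin{equation}\label{eq:twice}
  \dim I^\#(Y,K)\leq2\dim\KHI(Y,K).
\end{equation}
The module structure gives a more exact relation. The next lemma is a form of Xie's description of the effect of adding an earring \cite{Xie}.

\begin{lemma}\label{lem:earring}
The kernel of $x$ on $I^\#(Y,K)$ has dimension $\dim\KHI(Y,K)$.
\end{lemma}

\begin{proof}
Form the connected sum, at the basepoint of $K$, with a second copy of $(S^3,H,\omega_H)$. The homology of this copy is $\C[x]/(x)$. By the connected sum theorem \cite[\S6, \S8]{DS1} and Lemma \ref{lem:koszul}, the homology of the sum is that of the mapping cone of $x$. Its dimension is $2\dim\ker x$.

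The resulting admissible link is the split link $K\sqcup U$ with one earring on each component. Excision along tori identifies its homology with the sutured instanton homology of the exterior of $K\sqcup U$, with meridional sutures; see \cite[\S5]{KM-unknot} and \cite{Xie}. This sutured manifold is the connected sum of the exteriors of $K$ and $U$. By the sutured connected sum formula \cite{Li-excision}, its homology has dimension $2\dim\KHI(Y,K)$.
\end{proof}

\subsection{Unknots and the $\cS$-complex}

By Lemma \ref{lem:earring}, $x$ has one-dimensional kernel on $I^\#(S^3,U)$. As $x$ has degree $2$, it follows that $I^\#(S^3,U)\cong\C[x]/(x^2)$. This group lies in a single $\Z/2$-grading. So $\cI(S^3,U)$ is free of rank two over $\cO$, and it is cyclic over $\cO[x]$ by Nakayama's lemma. We obtain
\begin{equation}\label{eq:A}
  A:=\cI(S^3,U)\cong\cO[x]/(p),
\end{equation}
where $p$ is a monic quadratic polynomial congruent to $x^2$ modulo $t$. We will not need a formula for $p$. The ring $A$ is local, so $A=R/(p)$.

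\begin{lemma}\label{lem:unknot}
Suppose $H_1(Y;\Z/2)=0$, and let $U\subset Y$ bound a disk. For any $\omega$ there is a monic quadratic polynomial $q\in\cO[x]$ and an isomorphism of relatively $\Z/2$-graded $\cO[x]$-modules
\[
  \cI(Y,U,\omega)\cong I^\#(Y)\otimes_\C\cO[x]/(q),
\]
where the second factor lies in a single grading.
\end{lemma}

\begin{proof}
Modulo $2$, the cycle $\omega$ is homologous in $Y\setminus U$ to a cycle $\omega'$ which is either empty or a meridian of $U$. The excision cobordism that proves the K\"unneth formula for $I^\#$ in \cite[\S5]{KM-unknot} contains a product copy of $U$. It induces an $\cO[x]$-linear map
\[
  I^\#(Y)\otimes\cI(S^3,U,\omega')\to\cI(Y,U,\omega').
\]
The underlying chain map is a quasi-isomorphism modulo $t$, hence a quasi-isomorphism. The class of $\omega'$ in $H_1(S^3,U;\Z/2)$ is zero, so its singular bundle data is isomorphic to the trivial one \cite[\S4]{KM-unknot}. Thus $I^\#(S^3,U,\omega')\cong\C[x]/(x^2)$, and the argument for \eqref{eq:A} applies to $\cI(S^3,U,\omega')$.
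\end{proof}

For a knot $K\subset S^3$, let $\widehat C(K;\cO)$ be its equivariant complex with local coefficients in $\cO$, and put
\[
  D_K=\widehat C(K;\cO)\otimes_{\cO[x]}R .
\]
This is a finitely generated free complex of Euler characteristic $1$, and
\begin{equation}\label{eq:modt}
  H(D_K/t)=\widehat I(K)_{(x)} .
\end{equation}
The following restates the description of unreduced homology in \cite[\S8]{DS1}; see also \cite{DISST}.

\begin{lemma}\label{lem:modp}
Up to a grading shift, $\cI(S^3,K)\cong H(D_K/p)$ as $\cO[x]$-modules.
\end{lemma}

\begin{proof}
The admissible link $K\cup H$ is the connected sum of $K$ with $U\cup H$. By the connected sum theorem with local coefficients, its $\cS$-complex is homotopy equivalent to the tensor product of the $\cS$-complexes of the summands. Pass to equivariant complexes and apply Lemma \ref{lem:koszul}, using \eqref{eq:A}.
\end{proof}

\subsection{Surgery exact triangles}

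Let $c$ be a framed knot in $Y\setminus(K\cup H\cup\omega_H)$. Write $Y_0$ and $Y_1$ for the results of $0$- and $1$-surgery on $c$, and set $Y_\infty=Y$. Choose one of these three manifolds and give it the bundle data $\omega$ equal to the core of its filling. Give the other two the empty bundle data.

\begin{prop}\label{prop:floer}
With this bundle data there is an exact triangle of $\cO[x]$-modules
\[
  \cI(Y_\infty,K)\to\cI(Y_0,K)\to\cI(Y_1,K)\to\cI(Y_\infty,K).
\]
The maps are homogeneous, and the sum of their degrees is odd.
\end{prop}

\begin{proof}
For $t=0$ this is Floer's triangle, as proved in \cite{Sca}. That proof only modifies the manifolds, bundles and metrics near $c$. It therefore applies in the presence of the singular locus $K\cup H$, with $(H,\omega_H)$ excluding reducibles; compare \cite{Ye}. Index the three complexes cyclically as $C_i$. The proof provides cobordism maps $f_i:C_i\to C_{i+1}$ whose degrees have odd sum, and null-homotopies $k_i$ of $f_{i+1}f_i$, such that each
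\begin{equation}\label{eq:cone}
  (f_i,k_i):C_i\to\Cone(f_{i+1})
\end{equation}
is a quasi-isomorphism.

Now weight the same moduli spaces by the local system. The homotopy $k_i$ comes from stretching along the boundary of a neighborhood of a $(-1)$-sphere on which the bundle is non-trivial. For index reasons, the fully stretched metric contributes no ends to the one-dimensional moduli spaces. The remaining ends give the relation between $k_i$ and $f_{i+1}f_i$ separately in each homotopy class, so this relation holds over $\cO$. Then \eqref{eq:cone} is a chain map of finitely generated free $\cO$-complexes which is a quasi-isomorphism modulo $t$. It is thus a quasi-isomorphism, which gives exactness at $C_{i+1}$. On homology each $f_i$ commutes with $x$, because its cobordism contains a product copy of $K$.
\end{proof}

\section{Dual knots with minimal homology}\label{sec:dual}

In this section we prove that (iii) implies (iv) in Theorem \ref{thm:main}. The argument takes place entirely in sutured instanton theory. Let $K\subset S^3$ be a non-trivial knot of genus $g$, and abbreviate $S^3_n=S^3_n(K)$. Set
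\[
  \Gamma_n=\KHI(S^3_n,K_n^*),\qquad \Gamma_\infty=\KHI(S^3,K).
\]
These are the sutured instanton homologies of the exterior of $K$ with two sutures of slope $n$ and $\infty$, respectively. A Seifert surface gives each of them an Alexander grading in $\frac12\Z$, and $\Gamma_\infty$ is supported in $[-g,g]$.

\begin{prop}[\cite{BS-trefoil,Li-knot,LY-surgery}]\label{prop:bypass}
Let $n>0$.
\begin{itemize}
\item[\rm(a)] For each sign there is an exact triangle
\[
  \Gamma_n\xrightarrow{\psi_\pm}\Gamma_{n+1}\xrightarrow{\phi_\pm}\Gamma_\infty\longrightarrow\Gamma_n
\]
whose maps have Alexander degrees $\mp\frac12$, $\mp\frac n2$ and $\pm\frac{n+1}2$, respectively.
\item[\rm(b)] There are non-zero constants $a_\pm,b_\pm$ and exact triangles
\begin{gather*}
 \Gamma_n\xrightarrow{a_+\psi_++a_-\psi_-}\Gamma_{n+1}\longrightarrow I^\#(S^3)\longrightarrow\Gamma_n,\\
 \Gamma_{n+1}\xrightarrow{b_+\phi_++b_-\phi_-}\Gamma_\infty\longrightarrow I^\#(S^3_n)\longrightarrow\Gamma_{n+1}.
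\end{gather*}
\end{itemize}
\end{prop}

Part (a) consists of the bypass triangles of Baldwin and Sivek, with the gradings computed by Li. Part (b) is Li and Ye's identification of the surgery map between consecutive longitudinal sutures \cite[\S4]{LY-surgery}. Their result holds for rationally null-homologous knots. The first triangle is its statement for $K$. The second is its statement for $K_n^*$, which has the slopes $n+1$ and $\infty$ as consecutive longitudes. These references reverse the orientation of the exterior, so we have applied them to the mirror of $K$.

\begin{prop}\label{prop:minimal}
If $n>2g$ and $\dim\Gamma_n=\dim I^\#(S^3_n)$, then $S^3_n$ is an instanton $L$-space.
\end{prop}

\begin{proof}
Put $\Phi=b_+\phi_++b_-\phi_-$. The maps $\phi_+$, $\phi_-$ and $\Phi$ have the same domain and target. The third terms of their triangles have the same dimension by hypothesis. So the three maps have the same rank.

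The map $\phi_\pm$ vanishes outside the Alexander gradings $[\pm\frac n2-g,\pm\frac n2+g]$. These two intervals are disjoint, and therefore $\im\Phi=\im\phi_++\im\phi_-$. Comparing ranks, we conclude that $\phi_+$ and $\phi_-$ have the same image. Call this graded subspace $Z$.

Let $\pi_k(s)$ be the Poincar\'e polynomial of $\Gamma_k$ in the Alexander grading. Let $Q(s)$ be the Poincar\'e polynomial of $Z$ minus that of $\Gamma_\infty/Z$. The two triangles in Proposition \ref{prop:bypass}(a) give
\[
  \pi_{n+1}=s^{-1/2}\pi_n+s^{n/2}Q,\qquad \pi_{n+1}=s^{1/2}\pi_n+s^{-n/2}Q .
\]
Subtracting, we find
\[
  \pi_n=\frac{s^{n/2}-s^{-n/2}}{s^{1/2}-s^{-1/2}}\;Q .
\]
Thus $\dim\Gamma_n=nQ(1)$. Moreover $Q(1)=\dim\Gamma_{n+1}-\dim\Gamma_n$, which is at most $1$ by the first triangle in Proposition \ref{prop:bypass}(b). Hence $\dim I^\#(S^3_n)\leq n$, and the Euler characteristic forces equality.
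\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section we prove Theorem \ref{thm:main}. All four conditions hold for the unknot, so we assume that $K$ is non-trivial. Put
\[
  P=\cI(S^3,K),
\]
graded by means of Lemma \ref{lem:modp}. Its Euler characteristic over $\cO$ is then $2$.

\subsection{Comparing the two specializations}

We first check that the localization in \eqref{eq:modt} loses nothing. For this we recall one of the triangles of Daemi and Scaduto. For an admissible link, $\widehat I^\omega(L)$ denotes the finite-dimensional space $I^\omega(L)[-1]$, with $x$ acting as $v$.

\begin{prop}[{\cite[\S6, \S7.1]{DS3}}]\label{prop:skein}
Let $(L,K',K'')$ be an unoriented skein triple in $S^3$, where $K'$ and $K''$ are knots and $L$ has two components. Let $\omega$ be an arc joining these components. There is an exact triangle of $\C[x]$-modules
\[
  \widehat I(K'')\to\widehat I^\omega(L)\to\widehat I(K')\to\widehat I(K'')
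\]
in which the last map has even degree. If $\widehat I^\omega(L)$ is graded using the quasi-orientation compatible with $K''$ (respectively $K'$), then the first (respectively second) map has even degree.
\end{prop}

One term in the underlying triangle of $\cS$-complexes may be suspended. Suspension does not change the $\Z/2$-graded module $\widehat I$, by \cite[\S7.1]{DS3}.

\begin{lemma}\label{lem:primary}
For every knot $K\subset S^3$, the module $\widehat I_\odd(K)$ is annihilated by a power of $x$.
\end{lemma}

\begin{proof}
In Proposition \ref{prop:skein}, $x$ acts as zero on $\widehat I^\omega(L)$. Indeed, $v$ depends on an orientation, at the basepoint, of the plane bundle defined by the reduction along $L$, and it changes sign with this orientation. Moving the basepoint along $L$ changes $v$ by a chain homotopy. Each component of $L$ contains one endpoint of $\omega$, so the plane bundle is non-orientable along it \cite[\S4]{KM-unknot}. Hence $v=-v$ on homology.

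It follows that $\widehat I(K')[x^{-1}]\cong\widehat I(K'')[x^{-1}]$. At any crossing of a knot diagram, one resolution is a knot and the other is a two-component link. By induction on the number of crossings, $\widehat I(K)[x^{-1}]\cong\C[x^{\pm1}]$ for every knot. This module has no non-zero finite-dimensional submodule, while $\widehat I_\odd(K)$ is finite-dimensional by Lemma \ref{lem:count}.
\end{proof}

\begin{prop}\label{prop:compare}
Conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{thm:main} are equivalent. When they hold, there is an exact sequence of $A$-modules
\begin{equation}\label{eq:res}
  0\to A^r\to A^{r+1}\to P\to0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:modt} and Lemma \ref{lem:primary}, condition (i) says that $H(D_K/t)$ is even. Since $P$ has positive Euler characteristic, condition (ii) says that $H(D_K/p)$ is even.

For every knot, $H_\odd(D_K/t)$ has finite length by Lemma \ref{lem:count}. The rank of $P$ equals its Euler characteristic by \eqref{eq:ranktwo}, so $H_\odd(D_K/p)$ also has finite length. Lemma \ref{lem:depth}, applied with $f=t$ and with $f=p$, shows that both conditions are equivalent to \eqref{eq:depth} for $D_K$. It also gives the resolution. The ranks in \eqref{eq:res} differ by one because $P$ and $A$ both have rank two over $\cO$.
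\end{proof}

\subsection{Two triangles for the dual knot}

Let $V$ be a tubular neighborhood of $K$. Let $c_k\subset\partial V$ be a curve of integer slope $k$, framed by the torus $\partial V$.

Surgery on $c_k$ with coefficient $\pm1$ reglues $V$ by a Dehn twist along $c_k$. It turns the pair $(S^3,K)$ into $(S^3_{k\pm1},K^*_{k\pm1})$. Surgery with coefficient $0$ attaches a $2$-handle along $c_k$ to each side of $\partial V$. The exterior becomes a punctured copy of $S^3_k$, and $V$ becomes a ball. As $K$ is parallel to $c_k$ in $V$, it bounds a disk in this ball. The result is therefore $(S^3_k,U)$.

Write $N_k=\dim I^\#(S^3_k)$. By Baldwin and Sivek \cite{BS-conc}, there are integers $r_0$ and $\nu^\#$, depending on $K$, such that
\[
  N_k=r_0+|k-\nu^\#|\qquad(k\neq0).
\]
Fix an odd integer $n>\max\{2g,\nu^\#\}$. Then $N_{n+1}=N_n+1$ and $N_{n+2}=N_n+2$. Apply Proposition \ref{prop:floer} to the slopes $\infty,0,1$ on $c_n$ and to the slopes $\infty,-1,0$ on $c_{n+2}$. In each case, put the non-empty bundle data $\omega$ on the manifold in which $K$ has become an unknot. With
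\[
  M=\cI(S^3_{n+1},K^*_{n+1}),\qquad F_k=\cI(S^3_k,U,\omega),
\]
we obtain exact triangles
\begin{gather}
  P\xrightarrow{\ \alpha\ }F_n\longrightarrow M\longrightarrow P,\label{eq:tri1}\\
  P\xrightarrow{\ \beta\ }M\longrightarrow F_{n+2}\longrightarrow P.\label{eq:tri2}
\end{gather}
The two triangles may induce different orientations and framings on the dual knot. This changes $M$ at most by the substitutions $T\mapsto T^{\pm1}$ and $x\mapsto\pm x$. We will only carry graded ranks and absence of torsion from one triangle to the other, and these are not affected.

For $k\in\{n,n+2\}$, Lemma \ref{lem:unknot} shows that $F_k$ is torsion-free, of rank $2N_k$ and Euler characteristic $\pm2k$.

\begin{lemma}\label{lem:ranks}
For every knot, $M$ has rank $2N_{n+1}$, the map $\alpha$ is zero, and the image of $\beta$ is torsion.
\end{lemma}

\begin{proof}
As $P$ has rank two, the triangles give
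\[
  2N_{n+2}-2\leq\rk M\leq2N_n+2 .
\]
Both bounds equal $2N_{n+1}$. Equality on the right means that $\alpha$ has torsion image, and equality on the left means the same for $\beta$. Since $F_n$ is torsion-free, $\alpha=0$.
\end{proof}

\begin{lemma}\label{lem:beta}
If $P$ is even, then $\beta=0$.
\end{lemma}

\begin{proof}
Choose absolute $\Z/2$-gradings on $M$, $F_n$ and $F_{n+2}$ so that the maps $M\to P$, $F_n\to M$ and $M\to F_{n+2}$ have even degree. Let $e\in\{0,1\}$ be the degree of $F_{n+2}\to P$. By Lemma \ref{lem:ranks}, both triangles become short exact sequences after inverting $t$. Taking Euler characteristics gives
\[
  \chi(F_{n+2})=\chi(M)+2(-1)^e=\chi(F_n)+2+2(-1)^e .
\]
Since $|\chi(F_{n+2})|\neq|\chi(F_n)|$, we have $e=0$. The degrees in \eqref{eq:tri2} have odd sum, so $\beta$ has odd degree. Its image therefore lies in $M_\odd$.

On the other hand, \eqref{eq:tri1} is a grading-preserving short exact sequence
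\[
  0\to F_n\to M\to P\to0 .
\]
As $P$ is even, $M_\odd\cong(F_n)_\odd$ is torsion-free. The image of $\beta$ is torsion, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (i) and (ii) are equivalent by Proposition \ref{prop:compare}, and (iii) implies (iv) by Proposition \ref{prop:minimal}.

We show that (ii) implies (iii). By Lemma \ref{lem:beta} there is an exact sequence of $\cO[x]$-modules
\begin{equation}\label{eq:syzygy}
  0\to M\to F_{n+2}\to P\to0 .
\end{equation}
By Lemma \ref{lem:unknot}, $F_{n+2}$ is free over $\cO[x]/(q)$ for some monic quadratic $q$. We claim that $q=p$. The ring $A[t^{-1}]$ is a proper quotient of a polynomial ring in one variable over a field, so it is self-injective. Thus \eqref{eq:res} splits after inverting $t$, and $P[t^{-1}]\cong A[t^{-1}]$ by the Krull--Schmidt theorem. Since $q$ annihilates $P$ by \eqref{eq:syzygy}, it is divisible by $p$. This proves the claim.

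So $F_{n+2}$ is a free $A$-module. Comparing \eqref{eq:syzygy} with \eqref{eq:res}, Schanuel's lemma shows that $M$ is projective over $A$. As $A$ is local, $M$ is free, and $M\cong A^{N_{n+1}}$ by Lemma \ref{lem:ranks}. In particular $M$ has no torsion, and the universal coefficient theorem gives
\[
  I^\#(S^3_{n+1},K^*_{n+1})\cong M/tM\cong\bigl(\C[x]/(x^2)\bigr)^{N_{n+1}} .
\]
Lemma \ref{lem:earring} now yields $\dim\KHI(S^3_{n+1},K^*_{n+1})=N_{n+1}$, which is (iii).

Finally we show that (iv) implies (ii). If $K$ is a positive instanton $L$-space knot, then $S^3_r$ is an instanton $L$-space for all $r\geq2g-1$ \cite{BS-L}. By Li and Ye's description of the knot homology of such knots \cite{LY-large}, the duals of large surgeries are Floer simple:
\[
  \dim\KHI(S^3_k,K_k^*)=k\qquad(k\gg0).
\]
Take $n$ large. By \eqref{eq:twice} and Lemma \ref{lem:ranks},
\[
  \dim I^\#(S^3_{n+1},K^*_{n+1})\leq2(n+1)=\rk M .
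\]
The universal coefficient theorem then shows that $M$ is torsion-free. Hence $\beta=0$, and $F_{n+2}\to P$ is surjective. Since $S^3_{n+2}$ is an instanton $L$-space, $F_{n+2}$ lies in a single $\Z/2$-grading. The same is then true of $P$.
\end{proof}

\section{Applications to $I$-basic knots and $L$-space knots}\label{sec:app}

In this section we deduce the remaining statements of the introduction.

\subsection{$I$-basic knots}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
By \eqref{eq:euler} we have $\dim I(K)=-\frac12\sigma(K)+2\dim I_\ev(K)$. Lemma \ref{lem:count} turns this into
\begin{equation}\label{eq:rank}
  \dim I(K)=-\tfrac12\sigma(K)+2\dim\widehat I_\odd(K)+2\max\{0,-h(K)\}.
\end{equation}
If $\sigma(K)\leq0$, then $K$ is $I$-basic exactly when the last two terms vanish. By Theorem \ref{thm:main}, the first of these vanishes exactly when $K$ is a positive instanton $L$-space knot. If $K$ is $I$-basic with $\sigma(K)>0$, apply this to its mirror.
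\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reps}]
Under the non-degeneracy assumption, $I(K)$ is the homology of a complex with one generator for each conjugacy class. By Theorem \ref{thm:basic} its dimension exceeds $\frac12|\sigma(K)|$, and by \eqref{eq:euler} the excess is even.
\end{proof}

\subsection{Cables}

\begin{proof}[Proof of Theorem \ref{thm:cables}]
Let $J$ be a positive torus knot of genus $g$, put $b=4g-1$, and let $K$ be the $(2,b)$-cable of $J$. By \cite{Gor},
\[
  S^3_{2b+1}(K)\cong S^3_{(2b+1)/4}(J).
\]
The slope on the right exceeds $2g-1$. This manifold is therefore an $L$-space in both theories \cite{BS-L,OS-rational}. The winding number of the cable is even, so $\sigma(K)=\sigma(T_{2,b})=-(4g-2)$ by \cite{Lit}.

Let $\Sigma\subset\Z_{\geq0}$ be the semigroup of $J$. Its complement has $g$ elements, the largest being $2g-1$, and $\Delta_J(s)/(1-s)=\sum_{j\in\Sigma}s^j$. From $\Delta_K(s)=\Delta_J(s^2)(1+s^b)/(1+s)$ we get
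\[
  \frac{\Delta_K(s)}{1-s}=\sum_{j\in\Sigma'}s^j,\qquad \Sigma'=2\Sigma\sqcup(b+2\Sigma).
\]
Below $b$, the set $\Sigma'$ consists of $g$ even integers, none larger than $b-3$. It contains $b$. Above $b$, it contains all integers except for $g$ odd ones. So its indicator function on $\Z$ changes value $2g+1+2g$ times, and $\Delta_K$ has $4g+1$ non-zero coefficients.

The sum of the absolute values of these coefficients is a lower bound for $\dim I^\natural(K)$; see \cite{KM-unknot}. Since $I^\natural(K)$ is the homology of $\widetilde C(K)$ by \cite{DS1}, we obtain
\[
  4g+1\leq\dim I^\natural(K)\leq2\dim I(K)+1 .
\]
Thus $\dim I(K)\geq2g>\frac12|\sigma(K)|$.
\end{proof}

\subsection{Twisting two strands}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
By induction it is enough to treat $K_2$. Orient the two-component link $K_1$ so that the two strands in the ball are coherent. This quasi-orientation is compatible with both $K_0$ and $K_2$, and we use it to grade $\widehat I^\omega(K_1)$. As in \cite[\S8.3]{DS3}, there are unoriented skein triples $(K_1,K_\infty,K_0)$ and $(K_1,K_2,K_\infty)$. Since $K_\infty$ is an unknot, $\widehat I(K_\infty)=\C[x]$ is even.

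Consider the triangle of Proposition \ref{prop:skein} for the first triple. The map $\widehat I^\omega(K_1)\to\C[x]$ is zero, because its domain is finite-dimensional. So the even-degree map $\widehat I(K_0)\to\widehat I^\omega(K_1)$ is surjective. By Theorem \ref{thm:main} its domain is even, and hence so is $\widehat I^\omega(K_1)$.

The second triple gives an exact sequence
\[
  \widehat I^\omega(K_1)\to\widehat I(K_2)\to\C[x]
\]
in which both maps have even degree. Hence $\widehat I(K_2)$ is even, and $K_2$ is a positive instanton $L$-space knot by Theorem \ref{thm:main}.
\end{proof}

\end{document}
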